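\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\CC}{\mathbb C}
\newcommand{\G}{\mathbb G}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Pisier's theorem on Gurarii operator spaces, the WEP and the OLLP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier attached a Gurarii operator space to each separable class of finite dimensional operator spaces closed under $\ell_1$-sums and quotients. One of these spaces is non-exact and has both the WEP and the OLLP. We give a short proof of these results, including completely isometric uniqueness and universality, in their original generality. It consists of one amalgamation formula and two inductions.
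\end{abstract}

This note gives a short proof of the main results of \cite{P}. There a non-exact operator space with the weak expectation property (WEP) and the operator space local lifting property (OLLP) is obtained from a general construction modelled on the Gurarii space.

Gurarii \cite{Gu} built a separable Banach space in which every embedding of a finite dimensional space extends to any finite dimensional superspace, with almost the same distortion. Lusky \cite{Lus} proved that it is isometrically unique, and Kubi\'s and Solecki \cite{KS} found an elementary proof of this. No separable operator space can serve all finite dimensional operator spaces in this way \cite{JP}, so a class $\cE$ of them has to be chosen. Oikhberg \cite{Oi} and Lupini \cite{L0} treated the $1$-exact spaces. Pisier treated all separable \emph{leagues}, a league being a class closed under $\oplus_1$ and under quotients. His main example is the class $\cE_1$ of quotients of the spaces $S_1^N=M_N^*$, $N\ge1$.

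For a linear map $u:S\to X$ between operator spaces, let $\Delta(u)$ be the least $r\in[0,\infty]$ such that
$$e^{-r}\|x\|\le\|(Id\otimes u)x\|\le e^{r}\|x\|\qquad(k\ge1,\ x\in M_k(S)).$$
Let $\cF$ be the class of finite dimensional spaces that can be mapped into members of $\cE$ with $\Delta$ arbitrarily small. A space \emph{locally embeds in $\cE$} if all its finite dimensional subspaces are in $\cF$. An \emph{$\cE$-Gurarii space} is a separable operator space $X$ that locally embeds in $\cE$ and has the following property.
\begin{itemize}
\item[(G)] If $S\subset L\in\cE$, every $u:S\to X$ with $\Delta(u)<r$ extends to a map $v:L\to X$ with $\Delta(v)<r$.
\end{itemize}

\begin{mainthm}[Pisier \cite{P}]
Let $\cE$ be a separable league.
\begin{itemize}
\item[\rm(i)] There is an $\cE$-Gurarii space $\G_\cE$ that is the closure of an increasing union of members of $\cE$.
\item[\rm(ii)] Any two $\cE$-Gurarii spaces are completely isometrically isomorphic.
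\item[\rm(iii)] Every separable operator space that locally embeds in $\cE$ embeds completely isometrically in $\G_\cE$.
\item[\rm(iv)] $\G_{\cE_1}$ has the WEP and the strong OLLP, and is not exact.
\end{itemize}
\end{mainthm}

As in \cite{P}, we prove existence for all separable ``loosely Gurarii'' classes, with a prescribed subspace (Theorem \ref{exist}), and uniqueness for all ``perturbative'' classes (Theorem \ref{unique}).

The plan, to amalgamate and then iterate, is the classical one. It is also that of the theories of metric Fra\"\i ss\'e limits \cite{BY,Ku,L1}, which we do not use. The savings are the following.

\begin{itemize}
\item In \cite{P} there are two amalgamation lemmas, the push-out and the correction of almost isometries. Each is transferred from Banach spaces through the vector valued trace class, and then they are composed. Here they are the two ends of one formula, which is checked by writing down two complete contractions.
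\item The construction in \cite{P} solves infinitely many extension problems at each step, by a compactness argument, and then repairs the solutions to accommodate the prescribed subspace. We solve one problem per step. Every other problem is conjugate to one on our list.
\item The uniqueness proofs in \cite{KS,Ku,P} build two sequences of maps that are approximately inverse to each other, and universality needs an argument of its own. We take the step back by an \emph{exact} extension. A single sequence of maps then gives (ii) and (iii) together.
\item The WEP is read off from one block diagonal matrix, without projective tensor products.
\end{itemize}

Several ingredients are borrowed. The case $\lambda=c$ of Lemma \ref{glue} is the push-out, brought to operator spaces in \cite{Oi}. The case $\lambda=1$ is the correction lemma of \cite{KS}, in the three-term form found in \cite{Ga,Ku,P}. The use of injectivity in such lemmas follows \cite{Oi,L0,L1}, and Castillo and Moreno \cite{CM} have already related the correction lemma to a push-out. Listing rational problems is standard in Fra\"\i ss\'e constructions (see \cite{Ku}), and the exchange of roles in \S\ref{sexist} comes from \cite[Lemma 4.21]{P}. In \S\ref{suniq} the step forward is the one used for universality in \cite[\S3]{KS}, and the step back is that of the classical almost isometric back-and-forth. Combining them is similar in spirit to one-sided intertwining for $C^*$-algebras \cite[\S2.3]{Ro}.

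Sections \ref{swep} and \ref{sollp} give criteria for the WEP and the OLLP. The amalgamation is in \S\ref{stool}, the two inductions are in \S\ref{sexist} and \S\ref{suniq}, and \S\ref{sex} deduces the Main Theorem.

\medskip
\noindent{\bf Notation and background}
\medskip

We write o.s., f.d.\ and c.c.\ for operator space, finite dimensional and completely contractive. A class $\cE$ consists of f.d.\ o.s., contains a non-zero one, and is closed under completely isometric isomorphism. It is \emph{separable} if it has a countable subclass that is dense for the distance $d_{cb}(E,F)=\inf e^{2\Delta(u)}$, the infimum being over all isomorphisms $u:E\to F$. The inverse of an injective map is always taken on its range. Thus
$$\Delta(vu)\le\Delta(v)+\Delta(u),\qquad\Delta(u^{-1})=\Delta(u),$$
and $\Delta(u)=0$ means that $u$ is a complete isometry.

We use Ruan's theorem and the following standard facts \cite{ER,P4}. A c.c.\ map from a subspace of an o.s.\ into $B(H)$ has a c.c.\ extension to the whole space. A map on $E\oplus_1F$ is c.c.\ if it is so on each summand. Duality of f.d.\ o.s.\ exchanges $\oplus_1$ with $\oplus_\infty$ and quotients with subspaces. Finally, $M_N(X)=CB(S_1^N,X)$ and $M_N(X^{**})=M_N(X)^{**}$ isometrically.

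\begin{rem}[Perturbation]\label{pert}
Let $x_1,\dots,x_d$ be linearly independent in an o.s.\ $X$, and let $A\subset X$ be dense. Then there are automorphisms $\theta$ of $X$, with $\Delta(\theta)$ arbitrarily small, that send each $x_k$ into $A$. Indeed, take $\theta=Id+\sum\xi_k\otimes(a_k-x_k)$, with $\xi_k\in X^*$ biorthogonal to $(x_k)$ and $a_k\in A$ close to $x_k$, and note that $\|\theta-Id\|_{cb}\le\sum\|\xi_k\|\,\|a_k-x_k\|$.
\end{rem}

\begin{rem}[Distortion]\label{dist}
In \cite{P}, property (G) is stated with $D(u)=\|u\|_{cb}\|u^{-1}\|_{cb}$: for each $\vp>0$, each injective $u$ should have an extension $v$ with $D(v)\le(1+\vp)D(u)$. The two forms are equivalent. Neither factor of $D$ decreases under extension, so this inequality lets each grow by a factor of at most $1+\vp$, which gives (G). Conversely, scale $u$ so that the two factors agree. Then $D(u)=e^{2\Delta(u)}$, while $D(v)\le e^{2\Delta(v)}$. In particular, under (G) an injective $u$ has extensions with
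\begin{equation}\label{inj}
\|v\|_{cb}\le(1+\vp)\|u\|_{cb}.
\end{equation}
We allow $S=0$ throughout. For non-zero spaces this case follows from that of an isometry defined on a line.
\end{rem}

\section{The WEP}\label{swep}

An o.s.\ $X\subset B(H)$ has the WEP if the inclusion $X\subset X^{**}$ extends to a c.c.\ map $T:B(H)\to X^{**}$.

\begin{pro}\label{wep}
If $X$ satisfies {\rm(G)} for $\cE_1$, then $X$ has the WEP.
\end{pro}

\begin{proof}
Let $\alpha$ be a non-empty finite set of square matrices over $B(H)$, each of norm at most $1$. Their block diagonal sum $y\in M_N(B(H))$ is a c.c.\ map $S_1^N\to B(H)$. Let $L\in\cE_1$ be the range of this map, that is, the span of the entries of $y$, with the \emph{quotient} structure. Then the inclusion $L\to B(H)$ is c.c. Also $y$ has norm at most $1$ in $M_N(L)=CB(S_1^N,L)$, where it is the quotient map. By \eqref{inj}, the inclusion $L\cap X\to X$ extends to $T_\alpha:L\to X$ with $\|T_\alpha\|_{cb}\le1+1/|\alpha|$. Hence
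\begin{equation}\label{ta}
\|(Id\otimes T_\alpha)a\|\le1+1/|\alpha|\qquad(a\in\alpha).
\end{equation}
Order the sets $\alpha$ by inclusion. For each $b\in B(H)$, eventually $T_\alpha b$ is defined, has norm at most $2\|b\|$, and equals $b$ if $b\in X$. Let $Tb\in X^{**}$ be its weak* limit along a fixed ultrafilter refining the order. Then $T$ is linear, is the identity on $X$, and is c.c.\ by \eqref{ta}.
\end{proof}

\section{The OLLP}\label{sollp}

An o.s.\ $X$ has the OLLP if, for every c.c.\ map of $X$ into a quotient $C^*$-algebra $C/I$, the restriction to each f.d.\ subspace has a c.c.\ lifting into $C$. By a theorem of Ozawa \cite{Oz}, this holds if, for every f.d.\ $E\subset X$ and $\vp>0$, the inclusion $E\to X$ factors through a member of $\cE_1$ by two maps whose cb-norms have product less than $1+\vp$. So it follows from the \emph{strong OLLP}, which asks that $E$ lie in a f.d.\ $E'\subset X$ with $d_{cb}(E',\cE_1)<1+\vp$.

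\begin{lem}\label{chain}
Let $X=\overline{\cup X_n}$, where $(X_n)$ is an increasing sequence of f.d.\ subspaces with $d_{cb}(X_n,\cE)\to1$. Then $X$ locally embeds in $\cE$. If $\cE\subset\cE_1$, then $X$ has the strong OLLP.
\end{lem}

\begin{proof}
Let $E\subset X$ be f.d. Remark \ref{pert} gives an automorphism $\theta$, with $\Delta(\theta)$ as small as we wish, such that $\theta(E)\subset X_n$ for all large $n$. Then $E'=\theta^{-1}(X_n)$ contains $E$, and $d_{cb}(E',\cE)\le e^{2\Delta(\theta)}d_{cb}(X_n,\cE)$.
\end{proof}

\section{The main tool}\label{stool}

In the next lemma, the parameter $\lambda$ trades the distortion of $i$ against the failure of the square to commute.

\begin{lem}\label{glue}
Let $L,E$ be f.d.\ o.s., let $S\subset L$, and let $u:S\to E$ be injective. Put $c=e^{\Delta(u)}$ and let $1\le\lambda\le c$. Then there are a quotient $Z$ of $L\oplus_1E\oplus_1L$, a complete isometry $j:E\to Z$ and a map $i:L\to Z$ such that
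$$\Delta(i)\le\log\lambda\qquad\text{and}\qquad\|i_{|S}-ju\|_{cb}\le c-\lambda.$$
\end{lem}

\begin{proof}
Let $Q:L\oplus_1E\oplus_1L\to Z$ be the quotient by
$$N=\{(\lambda s,\,-us,\,(c-\lambda)s)\mid s\in S\},$$
and set $i(x)=Q(\lambda x,0,0)$ and $j(y)=Q(0,y,0)$. Then $\|i\|_{cb}\le\lambda$ and $\|j\|_{cb}\le1$. For $s\in S$ we have $is-jus=-(c-\lambda)Q(0,0,s)$, which gives the second estimate.

For the lower bounds, let $L\subset B(H)$ and $E\subset B(K)$. Extend $u/c$ and $u^{-1}/c$ to c.c.\ maps $U:L\to B(K)$ and $W:E\to B(H)$. The maps
$$\Phi(x,y,z)=Ux+y+Uz,\qquad\Psi(x,y,z)=\frac{x}{\lambda^2}+Wy-\frac{z}{c\lambda}$$
are c.c.\ on each summand and vanish on $N$. So they define c.c.\ maps on $Z$. These satisfy $\Phi j=Id_E$ and $\Psi i=\lambda^{-1}Id_L$, whence $\Delta(j)=0$ and $\Delta(i)\le\log\lambda$.
\end{proof}

Only the cases $\lambda=c$ and $\lambda=1$ will be used. They correspond to the following conditions from \cite{P}.

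\begin{dfn}\label{classes}
Given $L,E\in\cE$, $S\subset L$, a map $u:S\to E$ with $\Delta(u)<r$, and $\tau>0$, we look for $Z\in\cE$ and maps $i:L\to Z$, $j:E\to Z$ with one of the properties
\begin{itemize}
\item[(A)] $i_{|S}=ju$, \quad $\Delta(i)<r$, \quad $\Delta(j)<\tau$;
\item[(B)] $\|i_{|S}-ju\|_{cb}\le\eta$, \quad $\Delta(i)<\tau$, \quad $\Delta(j)<\tau$.
\end{itemize}
The class $\cE$ is \emph{loosely Gurarii} if (A) can always be achieved, and \emph{Gurarii} if it can be achieved with $\Delta(j)=0$. A number $r>0$ is \emph{$\eta$-good} if, for this $r$, (B) can always be achieved. The class is \emph{perturbative} if there is an $\eta$-good number for every $\eta>0$.
\end{dfn}

In \cite{P}, (A) is written in terms of $D$. The translation is Remark \ref{dist}, applied to $ju$ and its extension $i$. Lemma \ref{glue} gives at once:

\begin{cor}\label{league}
A league is Gurarii and perturbative, and $\log(1+\eta)$ is $\eta$-good.
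\end{cor}

\begin{rem}\label{closure}
Each of (A), (B) and (G) passes from $L,E\in\cE$ to $L,E\in\cF$, with $Z$ still in $\cE$. Indeed, choose c.c.\ maps $a:L\to L'$ and $b:E\to E'$ into members of $\cE$, with $\Delta(a)$ and $\Delta(b)$ small. Apply the property to $bua^{-1}:a(S)\to E'$, and replace the resulting $i,j$ by $ia,jb$. The strict inequalities absorb $\Delta(a)$ and $\Delta(b)$. For (G), do the same with $b=Id_X$. We use this without further mention.
\end{rem}

\section{Existence of Gurarii operator spaces}\label{sexist}

The following is \cite[Th.~4.22]{P}.

\begin{thm}\label{exist}
Let $\cE$ be separable and loosely Gurarii, and let $Y$ be a separable o.s.\ that locally embeds in $\cE$. Then $Y$ embeds completely isometrically in an $\cE$-Gurarii space $X=\overline{\cup X_n}$, where $(X_n)$ is increasing and $d_{cb}(X_n,\cE)\to1$.

If $\cE$ is Gurarii, there is also an $\cE$-Gurarii space that is the closure of an increasing union of members of $\cE$, and $Y$ embeds in it with $\Delta$ arbitrarily small.
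\end{thm}

\begin{proof}
Fix a countable dense subclass $\cE_0\subset\cE$ and a basis in each of its members. Let $V=\cup_d\CC^d$ be the space of finitely supported sequences. A vector is \emph{rational} if its coordinates lie in $\mathbb Q(\sqrt{-1})$. A \emph{problem} consists of $S\subset L\in\cE_0$ and an injective linear map $u:S\to V$, such that $S$ has a basis of rational vectors with rational images. There are countably many problems. List them so that each occurs infinitely often. Let $0=Y_0\subset Y_1\subset\cdots$ be f.d.\ subspaces of $Y$ with dense union.

We construct spaces $E_n\in\cE$, whose underlying vector spaces are $\CC^{d_0}\subset\CC^{d_1}\subset\cdots$, and maps $f_n:Y_n\to E_n$, such that:
\begin{itemize}
\item[(a)] the inclusion $E_n\to E_{n+1}$ has $\Delta<2^{1-n}$;
\item[(b)] $\Delta(f_n)<2^{-n}$, and $f_{n+1}$ extends $f_n$;
\item[(c)] if the $n$-th problem $u$ takes values in $E_n$, it has an extension $v:L\to E_{n+1}$ with $\Delta(v)<\Delta(u:S\to E_n)+2^{1-n}$.
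\end{itemize}
Start with any $E_0\in\cE$ and $f_0=0$. Each step uses (A) twice.

First, if the $n$-th problem $u$ takes values in $E_n$, apply (A) to it. We get $Z\in\cE$, $i:L\to Z$ and $j:E_n\to Z$ with
$$i_{|S}=ju,\qquad\Delta(i)<\Delta(u:S\to E_n)+2^{-n},\qquad\Delta(j)<2^{-n}-\Delta(f_n).$$
Otherwise put $Z=E_n$ and $j=Id$.

Second, apply (A) to $(jf_n)^{-1}$, which maps a subspace of $Z$ into $Y_{n+1}$ and has $\Delta<2^{-n}$. This time it is $Y_{n+1}$ that is embedded with arbitrarily small error. We get $E_{n+1}\in\cE$, $g:Z\to E_{n+1}$ and $f_{n+1}:Y_{n+1}\to E_{n+1}$ with
$$gjf_n={f_{n+1}}_{|Y_n},\qquad\Delta(g)<2^{-n},\qquad\Delta(f_{n+1})<2^{-n-1}.$$
Choose coordinates in $E_{n+1}$ that make $gj$ the inclusion $\CC^{d_n}\subset\CC^{d_{n+1}}$. Then (a), (b) and (c) hold, with $v=gi$.

By (a), the formula $\|x\|=\lim_m\|x\|_{M_k(E_m)}$ defines matrix norms on $\cup E_n$, and Ruan's axioms pass to the limit. Let $X$ be the completion. Summing (a) gives
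\begin{equation}\label{lim}
\Delta(E_n\to X)\le2^{2-n}.
\end{equation}
So the images $X_n$ of the $E_n$ are as announced, and $X$ locally embeds in $\cE$ by Lemma \ref{chain}. By (b) and \eqref{lim}, the maps $f_n$ together define a complete isometry $Y\to X$. By (c) and \eqref{lim}, a problem $u$ with values in $\cup E_n$ has, for infinitely many $n$, an extension $v$ with
$$\Delta(v:L\to X)<\Delta(u:S\to X)+2^{3-n}.$$
Thus (G) holds for such problems.

Now let $S\subset L\in\cE$ and $u:S\to X$ be arbitrary, with $\Delta(u)<r$. Take $\tau>0$ with $\Delta(u)+4\tau<r$, and a basis $(s_k)$ of $S$. By the density of $\cE_0$ and Remark \ref{pert}, there are an isomorphism $a:L\to L'\in\cE_0$ and an automorphism $b$ of $X$, both with $\Delta<\tau$, such that all $as_k$ and $bus_k$ are rational vectors of $L'$ and $\cup E_n$ respectively. Then $bua^{-1}$ is a problem with $\Delta<r-2\tau$, so it has an extension $v$ with $\Delta(v)<r-2\tau$. The map $b^{-1}va$ extends $u$ and has $\Delta<r$. This proves (G).

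If $\cE$ is Gurarii, run the construction for the space $0$ in place of $Y$, with $\Delta(j)=0$, $E_{n+1}=Z$ and $g=Id$. All inclusions are then completely isometric, so $X_n=E_n\in\cE$. Given $r>0$, use (G) to extend $Y_0\to X$ successively to $Y_1,Y_2,\dots$, keeping $\Delta<r$. This embeds $Y$ with $\Delta\le r$.
\end{proof}

\section{Uniqueness and universality}\label{suniq}

\begin{thm}\label{unique}
Let $\cE$ be perturbative, let $X$ be an $\cE$-Gurarii space, and let $Y$ be a separable o.s.\ that locally embeds in $\cE$. Then there is a complete isometry $f:Y\to X$. If $Y$ is also $\cE$-Gurarii, $f$ can be taken onto.

Moreover, let $r$ be $\eta$-good, let $\eta'>\eta$, let $S\subset Y$ be f.d., and let $u:S\to X$ satisfy $\Delta(u)<r$. Then in both cases we can arrange that $\|f_{|S}-u\|_{cb}<\eta'$.
\end{thm}

\begin{proof}
It suffices to prove the last assertion, since $S=0$ is allowed. Put $\eta_0=\eta$ and $r_0=r$. Any positive number below an $\eta$-good one is $\eta$-good. So we can choose $\eta_n>0$ and $\eta_n$-good numbers $r_n\to0$ such that the tails
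$$t_n=\sum\nolimits_{m\ge n}e^{r_{m+1}}\eta_m$$
satisfy $t_0<\eta'$. Let $(x_n)$ and $(y_n)$ be dense sequences in $X$ and $Y$. Starting from $S_0=S$ and $u_0=u$, we construct f.d.\ subspaces $S_n\subset Y$ and maps $u_n:S_n\to X$ with
\begin{equation}\label{step}
S_n+\CC y_n\subset S_{n+1},\qquad\Delta(u_n)<r_n,\qquad\|{u_{n+1}}_{|S_n}-u_n\|_{cb}\le e^{r_{n+1}}\eta_n.
\end{equation}

Given $u_n$, let $L=S_n+\CC y_n$ and $E=u_n(S_n)$. By (B) there are $Z\in\cE$, $i:L\to Z$ and $j:E\to Z$ with $\Delta(i),\Delta(j)<r_{n+1}/2$ and $\|i_{|S_n}-ju_n\|_{cb}\le\eta_n$. By (G), the map $j^{-1}:j(E)\to X$ extends to $g:Z\to X$ with $\Delta(g)<r_{n+1}/2$. Put $v=gi$. Then $\Delta(v)<r_{n+1}$ and
$$v_{|S_n}-u_n=g\,(i_{|S_n}-ju_n).$$
So \eqref{step} holds if $u_{n+1}$ is $v$, or any f.d.\ extension of $v$ with $\Delta<r_{n+1}$. For the embedding, take $u_{n+1}=v$. If $Y$ is $\cE$-Gurarii, use (G) in $Y$ to extend $v^{-1}$ to $w:v(L)+\CC x_n\to Y$ with $\Delta(w)<r_{n+1}$, and take $u_{n+1}=w^{-1}$. In that case $x_n\in u_{n+1}(S_{n+1})$.

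By \eqref{step}, $(u_n)$ converges pointwise on the dense subspace $\cup S_n$. Since $r_n\to0$, the limit extends to a complete isometry $f:Y\to X$, and $\|f_{|S_n}-u_n\|_{cb}\le t_n$. In particular $\|f_{|S}-u\|_{cb}<\eta'$. In the second case $x_n=u_{n+1}s$ for some $s$ with $\|s\|\le e^{r_{n+1}}\|x_n\|$, so
$$\operatorname{dist}(x_n,f(Y))\le t_{n+1}e^{r_{n+1}}\|x_n\|.$$
Every point of $X$ is the limit of a subsequence of $(x_n)$, and $t_n\to0$. As $f(Y)$ is closed, it equals $X$.
\end{proof}

\begin{rem}
For a league, Corollary \ref{league} shows that if $\Delta(u)\le\log(1+\vp)$, then $\|f_{|S}-u\|_{cb}<\vp+\delta$ can be achieved for any $\delta>0$. This matches the Banach space bound of \cite{KS}. The bound in \cite[Th.~5.7]{P} is $8\vp+\delta$.
\end{rem}

\section{The Main Theorem and other examples}\label{sex}

\begin{proof}[Proof of the Main Theorem]
By Corollary \ref{league}, part (i) follows from Theorem \ref{exist}, and parts (ii) and (iii) from Theorem \ref{unique}.

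The members of $\cE_1$ are the duals of the subspaces of the algebras $M_N$. These subspaces form a class closed under $\oplus_\infty$ and under taking subspaces, and by Remark \ref{pert} those spanned by rational matrices are dense in it. By duality, $\cE_1$ is a separable league. The space $\G_{\cE_1}$ has the WEP by Proposition \ref{wep}, and the strong OLLP by (i) and Lemma \ref{chain}. By (iii) it contains completely isometrically each $\ell_1^n=(\ell_\infty^n)^*\in\cE_1$. For $n\ge2$, every subspace of a matrix algebra is at $d_{cb}$-distance at least $n/(2\sqrt{n-1})$ from $\ell_1^n$ \cite[Th.~21.5]{P4}. Hence $\G_{\cE_1}$ is not $C$-exact for any constant $C$.
\end{proof}

\begin{rem}[Pisier's other leagues]
The f.d.\ subspaces of $C^*(\mathbb F_\infty)$ form a separable league containing $\cE_1$ (see \cite{JP} and \cite[\S4]{P}), so its Gurarii space has the WEP too. The quotients of the spaces $\ell_1^N$ form a separable league contained in $\cE_1$. By (i), its Gurarii space $X$ is the closure of an increasing union of f.d.\ maximal o.s., and it has the strong OLLP. In the proof of Proposition \ref{wep}, use only $1\times1$ matrices and replace $S_1^N$ by $\ell_1^N$. This gives a contraction $B(H)\to X^{**}$ that is the identity on $X$.
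\end{rem}

\begin{rem}[The exact and the classical Gurarii spaces]
Suppose that $\cE$ is closed under $\oplus_\infty$ and that its members are injective. For $L,E\in\cE$, the maps $U$ and $W$ in the proof of Lemma \ref{glue} can be taken with values in $E$ and $L$. The estimates of that lemma then hold for
$$Z=E\oplus_\infty L,\qquad i=(\lambda U,\lambda^{-1}Id),\qquad j=(Id,W),$$
because $i_{|S}-ju=(c-\lambda)\,(-u/c,\ (c\lambda)^{-1}Id)$. So $\cE$ is Gurarii and perturbative. Applied to the finite direct sums of matrix algebras, Theorems \ref{exist} and \ref{unique} give Oikhberg's space \cite{Oi} and Lupini's uniqueness theorem \cite{L0}. Applied to the spaces $\ell_\infty^n$, they give the theorems of Gurarii and Lusky for complex scalars.
\end{rem}

\end{document}
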